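\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{times}

\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eo}{\varepsilon_0}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\ID}{\mathrm{ID}_1}
\newcommand{\G}{\mathrm{G}}
\newcommand{\LD}{\mathrm{LD}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Prod}{\mathrm{Prod}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\begin{document}
\title{Goodstein's theorem is the conjunction of\\ two illusionary giants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every Goodstein sequence the leading digit is eventually constant. We show that this statement is unprovable in Peano arithmetic, although both it and its negation are $\Pi_2$-conservative over $\PA$. It is therefore an Orey sentence for $\PA$, as the continuum hypothesis is for $\mathrm{ZFC}$. The same holds for the principle that a failure of Goodstein's theorem would have a least counterexample, and the two statements together are equivalent to Goodstein's theorem. We extend these results to theories of transfinite induction. Weiermann's base change for the extended Ackermann function gives a corresponding pair of statements for $\ID$.
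\end{abstract}

\section{Introduction}
The search for natural statements independent of Peano arithmetic $\PA$ has produced many combinatorial principles. The best known of them are all unprovable because they are too strong: they imply the consistency of $\PA$. Set theory knows a second kind of independence. The continuum hypothesis can be added to $\mathrm{ZFC}$ without any gain in strength, and so can its negation. A sentence $\varphi$ is called an \emph{Orey sentence} for a theory $T$ if both $T+\varphi$ and $T+\neg\varphi$ are interpretable in $T$ (see \cite{Orey,Koellner}). Such sentences exist for $\PA$, but the usual ones are made by diagonalization. We show that they also occur among the elementary properties of Goodstein sequences.

A Goodstein sequence \cite{Goodstein} starts with a number and a base $k\geq 2$. One writes the number in hereditary base $k$, changes every $k$ into $k+1$, subtracts one, and continues with base $k+1$. Starting from $4$ in base $2$ we obtain
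$$4=(100)_2,\quad 26=(222)_3,\quad 41=(221)_4,\quad 60=(220)_5,\quad 83=(215)_6,\quad\ldots$$
Every such sequence reaches zero, and Kirby and Paris \cite{Kirby} showed that $\PA$ does not prove this.

Weiermann \cite{Giant} studied versions of this process based on the Ackermann function and its extension to ordinal indices. He divided them into giants, some of which are unprovable even in the theory $\ID$ of non-iterated inductive definitions, and illusionary giants, which are much weaker than they look. Further giants have been found since \cite{Fast,Gjetaj}. His illusionary giants are still $\Pi_2$ statements, so each of them adds a termination theorem to any theory which does not prove it. We ask whether the illusion can be complete. Can a Goodstein principle be unprovable in a theory and yet have no new $\Pi_2$ consequence at all? We give a positive answer in two parts.

The first part concerns the classical sequences. Consider the following three consequences of Goodstein's theorem.
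\begin{itemize}
\item[$\LD$:] In every Goodstein sequence the leading digit is eventually constant.
\item[$\Min$:] If there is a nonterminating Goodstein sequence, then there is a pointwise least one.
\item[$\Prod$:] If two hereditary polynomials generate only terminating sequences, then so does their product.
\end{itemize}
We prove that each of these, and the negation of each, is $\Pi_2$-conservative over $\PA$ (Theorem \ref{main}). So all three are Orey sentences. Nevertheless $\LD\wedge\Min$ is equivalent to Goodstein's theorem. We also classify the closure principles of the same form as $\Prod$. Closure under a linear expression is provable, closure under a polynomial of higher degree is an Orey sentence, and closure under an exponential expression is equivalent to Goodstein's theorem (Theorem \ref{three}).

The second part shows that the phenomenon is not tied to $\eo$. We keep positional notation and let a stronger base change act on the exponents. If this base change is adequate for an ordinal notation system $\Lambda$, then the analogues of $\LD$ and $\Min$ are Orey sentences for $\PA$ with transfinite induction below $\Lambda$ (Theorem \ref{general}). With the extended Ackermannian base change of \cite{Giant} we obtain two statements which are separately $\Pi_2$-conservative over $\ID$, and whose conjunction is a Goodstein principle unprovable in $\ID$ (Theorem \ref{id}). Only this last application depends on the results of \cite{Giant}.

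Orey sentences and other partially conservative sentences have a rich theory based on self-reference, see \cite{Lindstrom,Kogure,Kurahashi}. Kotlarski \cite{Kotlarski} and Pakhomov \cite{Pakhomov} replaced fixed points in related constructions by parity conditions, and Solovay used this device to find two sentences which are separately but not jointly cut-interpretable in bounded arithmetic (see \cite{Pakhomov}). Closest in spirit to our work are slow consistency \cite{Slow} and slow reflection \cite{Freund}. These are unprovable in $\PA$ and do not imply its consistency, but they refer to proofs and they are not $\Pi_1$-conservative. Naturalness is an informal matter, but we know of no published Orey sentence for $\PA$ which is a plain number-theoretic assertion comparable to $\LD$.

Our tools are Cichon's predecessor operations \cite{Cichon}, the large sets of Ketonen and Solovay \cite{Ketonen}, and the method of cuts of Kirby and Paris \cite{Paris,Kirby}. The way in which we obtain cuts from large sets follows the ideas of Sommer \cite{Sommer} and of Avigad and Sommer \cite{Avigad}, and we include the proofs. The new ingredients are a characterization of least nonterminating sequences by their leading digits, and two ways of placing a cut inside a Goodstein process. One creates such a sequence and the other excludes all of them.

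\section{Illusionary giants related to the exponential function}

In this section bases are integers $\geq 2$, and $m[k\leftarrow k+1]$ is the result of replacing $k$ by $k+1$ in the hereditary base $k$ representation of $m$. We index the members of a sequence by their bases.

\begin{defi}\label{seq}
\begin{enumerate}
\item The Goodstein sequence $s=(s_l)_{l\geq k}$ with initial value $m$ and initial base $k$ is given by $s_k:=m$ and $s_{l+1}:=s_l[l\leftarrow l+1]-1$ if $s_l>0$. If $s_l=0$ then $s_{l+1}:=0$. The sequence \emph{terminates} if it reaches $0$. Its \emph{code} is the Cantor pair $\langle m,k\rangle$.
\item The \emph{leading digit} of $s$ at $l$ is the first digit of $s_l$ in base $l$. It is $0$ if $s_l=0$.
\item A nonterminating sequence $s$ is \emph{least} if $s_l\leq t_l$ for every nonterminating Goodstein sequence $t$ and every base $l$ at which both are defined.
\end{enumerate}
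\end{defi}

Quantifiers over Goodstein sequences are quantifiers over their codes. In particular all initial bases are admitted, as in \cite{Kirby}. This makes $\LD$ and $\Min$ sentences of arithmetic. Let $\G$ be the sentence that all Goodstein sequences terminate.

Small Greek letters denote notations for ordinals below $\eo$. Put $\om_0:=1$ and $\om_{r+1}:=\om^{\om_r}$. Replacing $\om$ by $x$ throughout the Cantor normal form of $\al$ gives a \emph{hereditary polynomial} $\al(x)$. Sum and product of hereditary polynomials correspond to the natural sum $\oplus$ and the natural product $\otimes$. Let $C_k$ be the set of ordinals all of whose coefficients, hereditarily, are smaller than $k$. Then $\al\mapsto\al(k)$ is an order isomorphism from $C_k$ onto the natural numbers.

\begin{defi}
We call $\al$ \emph{terminating} if, for every $k$ with $\al\in C_k$, the Goodstein sequence with initial value $\al(k)$ and initial base $k$ terminates. The sentence $\Prod$ says that $\al\otimes\be$ is terminating whenever $\al$ and $\be$ are.
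\end{defi}

For $0<\al\in C_x$ let $P_x\al$ be the predecessor of $\al$ in $C_x$, and let $P_x0:=0$. For a finite set $X=\{x_1<\ldots<x_n\}$ of bases and $\al\in C_{x_1}$ put $P_X\al:=P_{x_n}\cdots P_{x_1}\al$. The set $X$ is \emph{$\al$-large} if $P_X\al=0$. It is \emph{exactly $\al$-large} if, in addition, no proper initial segment of it is $\al$-large.

The \emph{ordinal of $s$ at base $k$} is the $\al\in C_k$ with $\al(k)=s_k$. The ordinal of $s$ at a later base $l$ is then $P_{(k,l]}\al$.

Lemmas \ref{basic} to \ref{descent} are proved within $\PA$.

\begin{lem}\label{basic}
Let $\al,\be,\ga\in C_x$ and $x\leq\min X$.
\begin{enumerate}
\item If $\al\leq\be$ then $P_X\al\leq P_X\be$. If $\al<\be$ and $P_X\al>0$ then $P_X\al<P_X\be$.
\item If $\al=\la+\rho$, where $\rho>0$ and every exponent of $\la$ is at least as large as every exponent of $\rho$, then $P_x\al=\la+P_x\rho$.
\item If $\ga>0$ and $\de=P_x\ga$ then $P_x(\om^\ga)=\om^\de\cdot(x-1)+P_x(\om^\de)$.
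\item If $X$ is $\al$-large then $X$ has at least $\al(x)$ elements.
\end{enumerate}
\end{lem}
Proof. Under evaluation at $x$ the operation $P_x$ becomes subtraction of one. This gives the first two assertions, and the third is the identity $x^{e+1}-1=x^e(x-1)+(x^e-1)$. The fourth holds because raising the base never lowers the value. \hfill$\Box$

\begin{lem}\label{blocks}
Let $x=\min X$, $0<\ga\in C_x$ and $\de=P_x\ga$.
\begin{enumerate}
\item For $0<i<x$ we have $P_X(\om^\ga)=\om^\de\cdot(x-i)$ if and only if $X$ is the union of $i$ consecutive exactly $\om^\de$-large sets. In this case $X$ is $\om^\de\cdot i$-large.
\item $X$ is exactly $\om^\ga$-large if and only if it is the union of $x$ consecutive exactly $\om^\de$-large sets. We call these sets the \emph{blocks} of $X$.
\end{enumerate}
\end{lem}
Proof. The first step leads to $\om^\de\cdot(x-1)+P_x(\om^\de)$. By Lemma \ref{basic}(2) the following steps act on the second summand until it vanishes. This happens at the end of the exactly $\om^\de$-large initial segment. Since $\om^\de\cdot j=\om^\de\cdot(j-1)+\om^\de$, each further exactly $\om^\de$-large set removes one further copy of $\om^\de$. The same computation applies when we start from $\om^\de\cdot i\in C_x$. As no positive ordinal is visited twice, both assertions follow. \hfill$\Box$

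\begin{lem}\label{term}
\begin{enumerate}
\item If $\al$ is terminating then so is every $\be<\al$.
\item If $\om^\ga$ is terminating then so is every $\al<\om^{\ga+1}$.
\item If $\om^\de$ is terminating for all $\de<\ga$ then so is $\om^\ga$.
\item For each fixed $\eta$, $\PA$ proves that $\eta$ is terminating, and that $\om^{\ga+\eta}$ is terminating whenever $\om^\ga$ is.
\end{enumerate}
\end{lem}
Proof. For the first assertion follow a sequence starting from $\be$ up to a base $l$ with $\al\in C_l$, and apply Lemma \ref{basic}(1). For the second, Lemma \ref{basic}(2) and induction on $c$ show that each $\om^\ga\cdot c$ is terminating. The third follows from the second, since one step leads from $\om^\ga$ to $0$ or to an ordinal with leading exponent below $\ga$. The fourth follows from the first and third by transfinite induction up to $\eta$, which is available in $\PA$ for each fixed $\eta$ \cite{Gentzen}. \hfill$\Box$

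\medskip
The next lemma says that a sequence which lies below another one, even by a single unit, finishes a whole block earlier.

\begin{lem}\label{gap}
Suppose that $s$ has ordinal $\om^\ga$ at base $z$, where $\ga>0$, and ordinal $\om^\de$ at base $z'$, where $\de=P_{z+1}\ga$. If $t$ is a Goodstein sequence with $t_l<s_l$ for some $l\leq z$, then $t_{z'}=0$.
\end{lem}
Proof. Let $\rho\in C_z$ be the ordinal of $t$ at base $z$. We may assume $\rho>0$. Then $\rho<\om^\ga$ by Lemma \ref{basic}(1). So the leading exponent of $\rho$ is at most $\de$, and its leading coefficient is below $z$. Hence $\rho<\om^\de\cdot z$. Lemma \ref{blocks}(1), with $x=z+1$ and $i=z$, shows that $(z,z']$ is $\om^\de\cdot z$-large. It is therefore $\rho$-large. \hfill$\Box$

\begin{lem}\label{least}
\begin{enumerate}
\item The leading digit of $s$ changes infinitely often if and only if $s$ is a least nonterminating sequence.
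\item $\G$ is equivalent to $\LD\wedge\Min$, and $\neg\LD$ implies $\Min$.
\item If some sequence has ordinals of the form $\om^{\om^\xi}$ at arbitrarily large bases, then $\LD$ fails and $\Prod$ holds.
\end{enumerate}
\end{lem}
Proof. Let the ordinal of $s$ at base $l$ be $\om^\ga\cdot c+\rho$ with $c>0$ and $\rho<\om^\ga$. There are three possibilities for the next step.

Case 1. $\rho>0$. The term $\om^\ga\cdot c$ is kept and $\rho$ becomes $P_{l+1}\rho$.

Case 2. $\rho=0$, and $c>1$ or $\ga=0$. The leading digit drops to $c-1$.

Case 3. $\rho=0$, $c=1$ and $\ga>0$. The leading digit rises from $1$ to $l$, and the leading exponent becomes $P_{l+1}\ga$.

Suppose that the leading digit changes infinitely often. Then $s$ does not terminate. As the digit cannot drop forever, Case 3 occurs at arbitrarily large bases. Between two consecutive such bases $z<z'$ the leading exponent keeps the value which it takes at $z+1$. So $z$ and $z'$ satisfy the hypothesis of Lemma \ref{gap}. Hence every sequence which is smaller than $s$ at some base terminates, and $s$ is least.

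Suppose conversely that $s$ does not terminate and that its leading digit is eventually constant. Then from some base on only Case 1 occurs. The remainders $\rho$ form a nonterminating Goodstein sequence strictly below $s$, so $s$ is not least. This proves the first assertion. It shows that $\LD$ denies the existence of a least nonterminating sequence, and the second assertion follows.

A sequence $s$ as in the third assertion is in Case 3 infinitely often. So $\LD$ fails and $s$ is least. Let $\al,\al'>0$ be terminating, with leading exponents $\ga,\ga'$, and let $t$ start from $\al\otimes\al'$ at base $k$. Choose $l\geq k$ such that $s$ has an ordinal $\om^{\om^\xi}$ at $l$. This ordinal is not terminating, so it exceeds $\al$ and $\al'$ by Lemma \ref{term}(1). Thus $\ga,\ga'<\om^\xi$. It follows that $\ga\oplus\ga'<\om^\xi$ and $\al\otimes\al'<\om^{\om^\xi}$. So $t_l<s_l$, and $t$ terminates. \hfill$\Box$

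\begin{defi}
Let $X$ be exactly $\om^\ga$-large. A \emph{descent} through $X$ is obtained as follows. Put $X_0:=X$ and $\ga_0:=\ga$. As long as $\ga_j>0$ put
$$y_j:=\min X_j,\qquad \ga_{j+1}:=P_{y_j}\ga_j,$$
and let $X_{j+1}$ be a block of $X_j$ other than the first. The sets shrink, so we reach an $n$ with $\ga_n=0$. The set $\{y_0<\ldots<y_{n-1}\}$ is the \emph{trace} of the descent. The \emph{final descent} is the one which always takes the last block.
\end{defi}

By construction $X_j$ is exactly $\om^{\ga_j}$-large, and the trace is exactly $\ga$-large.

\begin{lem}\label{descent}
Let $X$ be exactly $\om^\ga$-large.
\begin{enumerate}
\item For every finite partial function $w$ there is a descent which \emph{avoids} $w$, in the sense that no value $w(q)$ with $q<y_j-2$ lies in $[\min X_{j+1},\max X_{j+1}]$.
\item In the final descent $X_j$ is a final segment of $X$, and $P_{X\setminus X_j}(\om^\ga)=\om^{\ga_j}$.
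\end{enumerate}
\end{lem}
Proof. At stage $j$ there are $y_j-1$ blocks to choose from, and at most $y_j-2$ of them are excluded by $w$. The second assertion follows by induction from Lemma \ref{blocks}(1) with $i=y_j-1$. \hfill$\Box$

\medskip
We turn to models. A \emph{cut} of a model $M$ of $\PA$ is a nonempty proper initial segment closed under successor, addition and multiplication. We say that an $M$-finite set $X$ is \emph{cofinal in} the cut $I$ if $X\cap I$ is unbounded in $I$. In this case $\min X\in I$ and $\max X\notin I$.

\begin{lem}\label{cut}
For every finite $T\subseteq\PA$ there is an $r$ with the following property. If $M\models\PA$ and $X\in M$ is $\om_r$-large with nonstandard minimum, then $X$ is cofinal in a cut $I\models T$.
\end{lem}
Proof. Write formulas with $\neg$, $\wedge$ and $\exists$. Take a finite set of formulas which is closed under subformulas and contains the induction formulas of $T$. Let $n$ of its members begin with $\exists$, and put $r:=n+2$.

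Say that $Y\subseteq X$ \emph{decides} $\varphi(\vec v)$ if there is an $M$-finite set $A_\varphi$ of tuples of numbers $\leq\max X$ such that
$$I\models\varphi(\vec a)\iff\vec a\in A_\varphi$$
for every cut $I$ in which $Y$ is cofinal and all $\vec a\in I$. Atomic formulas are decided by $X$. The formulas decided by $Y$ are closed under $\neg$ and $\wedge$, and they are decided by all subsets of $Y$.

Suppose that $Y$ is $\om_{i+1}$-large and decides $\varphi(\vec v,z)$. Let $w(\langle\vec a\rangle)$ be the least $z$ with $(\vec a,z)\in A_\varphi$, if there is one. Take a descent avoiding $w$ through the exactly $\om_{i+1}$-large initial segment of $Y$. Its trace $Y'$ is $\om_i$-large. We claim that $Y'$ decides $\exists z\,\varphi$ by means of the set
$$\{\vec a: w(\langle\vec a\rangle)\mbox{ is defined and at most }\max Y'\}.$$
Let $Y'$ be cofinal in $I$, let $\vec a\in I$, and put $q:=\langle\vec a\rangle\in I$. If $I$ contains a witness then $w(q)\in I$, so $w(q)\leq\max Y'$. Conversely let $w(q)\leq\max Y'$. Choose consecutive $y_j,y_{j+1}\in Y'\cap I$ with $q<y_j-2$. Since $\max Y'\in X_{j+1}$, avoidance gives $w(q)<y_{j+1}$. So $w(q)$ is a witness in $I$.

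After $n$ such steps we have an $\om^\om$-large set which decides all our formulas. Take any descent through its exactly $\om^\om$-large initial segment. For standard $j$ we have $\ga_{j+1}=y_0-j-1\geq 2$. By Lemma \ref{basic}(4) the first block of $X_j$ has at least $y_j^2$ elements, so $y_{j+1}>y_j^2$. Hence
$$I:=\{x\in M: x\leq y_j\mbox{ for some standard }j\}$$
is a cut, and all sets constructed above are cofinal in it. Each induction formula of $T$ defines in $I$ the intersection of $I$ with an $M$-finite set. So if it has a counterexample in $I$, it has a least one. The remaining axioms hold in every cut. \hfill$\Box$

\begin{lem}\label{two}
Let $T\subseteq\PA$ be finite, let $M\models\PA$, and let $a\in M$ be nonstandard.
\begin{enumerate}
\item Some cut containing $a$ satisfies $T+\LD+\neg\Min+\neg\Prod$.
\item Some cut containing $a$ satisfies $T+\neg\LD+\Min+\Prod$.
\end{enumerate}
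\end{lem}
Proof. Enlarge $T$ so that it proves Lemma \ref{least} and the finitely axiomatizable theory $\mathrm{I}\Sigma_1$ (see \cite{Hajek}). A cut satisfying $T$ is then closed under the primitive recursive functions and computes them as $M$ does. Take $r$ from Lemma \ref{cut} and put $\be:=\om_r$.

Let us prove the first assertion. By Lemma \ref{term}(4) there is a $b\in M$ such that $(a,b]$ is exactly $\om^{\be\cdot 2}$-large. For $q\leq b$ let $w(q)$ be the base at which the Goodstein sequence with code $q$ first reaches $0$, provided that this happens by base $b$. Take a descent through $(a,b]$ which avoids $w$. Its members are intervals $X_j=[y_j,b_j]$. Let $Y$ be the exactly $\be$-large initial segment of the trace. Lemma \ref{basic}(2) gives $\ga_{j+1}\geq\be$ for $y_j\in Y$. By Lemma \ref{cut}, $Y$ is cofinal in a cut $I\models T$.

For $y_j\in I$ let $t^j$ be the sequence which starts at base $y_j$ with the ordinal $P_{y_j}(\om^{\ga_j})$. Its initial value is below $\om^{\be\cdot 2}(y_j)$, so its code lies in $I$. It first reaches $0$ at $b_j\geq\max Y$. Thus $t^j$ is nonterminating in $I$.

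Suppose that $I$ has a least nonterminating sequence $s$, with code $q$. Choose $j$ with $q<y_j-2$ and $y_{j+1}\in I$. At base $y_{j+1}$ the sequence $s$ is positive and at most $t^{j+1}$. By Lemma \ref{basic}(1), applied in $M$, it reaches $0$ no later than $t^{j+1}$ does. So $w(q)\in[y_{j+1},b_{j+1}]$, contrary to the choice of the descent. Hence $\Min$ fails in $I$, and $\LD$ holds there by Lemma \ref{least}(1).

Next we show that $\om^\be$ is terminating in $I$. Start a sequence from $\om^\be$ at a base $k\in I$, and choose $j$ with $k<y_j$ and $y_{j+1}\in I$. At base $y_j-1$ its ordinal is at most $\om^\be\leq\om^{\ga_{j+1}}$. The first block of $X_j$ is an $\om^{\ga_{j+1}}$-large interval which begins at $y_j$ and ends before $y_{j+1}$. So the sequence terminates in $I$. But the sequence which starts at base $a$ from $\om^\be\otimes\om^\be=\om^{\be\cdot 2}$ first reaches $0$ at $b\notin I$. Hence $\Prod$ fails in $I$.

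For the second assertion choose $b$ such that $(a,b]$ is exactly $\om^{\om^\be}$-large, and let $s$ start from $\om^{\om^\be}$ at base $a$. Let $Y=\{y_0<y_1<\ldots\}$ be the trace of the final descent through $(a,b]$. By Lemma \ref{descent}(2) the ordinal of $s$ at base $y_j-1$ is $\om^{\ga_j}$, where
$$\ga_j=P_{\{y_0,\ldots,y_{j-1}\}}(\om^\be).$$
The set $Y$ is exactly $\om^\be$-large. Let $Y'$ be the trace of the final descent through $Y$. A second application of Lemma \ref{descent}(2) shows that $\ga_j$ is a power of $\om$ whenever $y_j\in Y'$. Since $Y'$ is $\be$-large, it is cofinal in a cut $I\models T$. In $I$ the sequence $s$ satisfies the hypothesis of Lemma \ref{least}(3). So $I$ satisfies $\neg\LD$ and $\Prod$, and also $\Min$ by Lemma \ref{least}(2). \hfill$\Box$

\begin{theo}\label{main}
Let $\varphi$ be any of the sentences $\LD$, $\Min$ and $\Prod$.
\begin{enumerate}
\item Both $\PA+\varphi$ and $\PA+\neg\varphi$ have the same $\Pi_2$ theorems as $\PA$.
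\item The sentence $\varphi$ is true, independent of $\PA$, and an Orey sentence for $\PA$.
\item $\PA\vdash\G\leftrightarrow(\LD\wedge\Min)$.
\end{enumerate}
\end{theo}
Proof. Let $\chi$ be $\varphi$ or $\neg\varphi$. Suppose that $T+\chi\vdash\forall x\exists y\,\theta(x,y)$, where $T\subseteq\PA$ is finite and $\theta$ is bounded. Let $c$ be an element of a nonstandard model $M$ of $\PA$. Lemma \ref{two}, with a nonstandard $a>c$, gives a cut $I\models T+\chi$ containing $c$. A witness for $\exists y\,\theta(c,y)$ in $I$ is also a witness in $M$. Every model of $\PA$ is elementarily equivalent to a nonstandard one, so $\PA\vdash\forall x\exists y\,\theta$.

In particular both theories are consistent. The sentence $\varphi$ is true since it follows from $\G$. For interpretability we use the Orey--H\'ajek characterization \cite[Chapter 6]{Lindstrom}: if $U$ and $V$ are recursively enumerable extensions of $\PA$ in its language, then $U$ is interpretable in $V$ if and only if every $\Pi_1$ theorem of $U$ is a theorem of $V$. The third assertion is Lemma \ref{least}(2). \hfill$\Box$

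\medskip
Since $\LD$ is itself a $\Pi_3$ sentence, we cannot replace $\Pi_2$ by $\Pi_3$. Note also that $\G$ implies the consistency of $\PA$ (see \cite{Revisited}). So $\PA$ interprets $\PA+\LD$ and $\PA+\Min$, but not $\PA+\LD+\Min$.

The sentence $\Prod$ belongs to a family which can be classified completely. Let $f$ be an expression built from $1$, $x$ and a variable $p$ by sums, products and powers with base $x$. Let $\mathrm{Cl}_f$ say that substituting a terminating hereditary polynomial for $p$ in $f$ always gives a terminating one. If $p$ occurs in no exponent, then $f$ is a polynomial in $p$ whose coefficients are hereditary polynomials.

\begin{theo}\label{three}
\begin{enumerate}
\item If $f$ is a polynomial in $p$ of degree at most one, then $\PA\vdash\mathrm{Cl}_f$.
\item If $f$ is a polynomial in $p$ of degree at least two, then $\PA\vdash\mathrm{Cl}_f\leftrightarrow\Prod$.
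\item If $p$ occurs in an exponent of $f$, then $\PA\vdash\mathrm{Cl}_f\leftrightarrow\G$.
\end{enumerate}
\end{theo}
Proof. Write $f(\al)$ for the ordinal obtained by substituting $\al$ for $p$. We argue in $\PA$ and use Lemma \ref{term} throughout. Let $\al>0$ be terminating with leading exponent $\ga$. Then $\om^\ga$ is terminating. For $\al'\leq\al$ we have $\al\oplus\al'<\om^{\ga+1}$, so the terminating ordinals are closed under $\oplus$. For a fixed $\eta$ choose a fixed $\xi$ with $\eta<\om^{\om^\xi}$. Then $\eta\otimes\al<\om^{\ga+\om^\xi}$, so $\eta\otimes\al$ is terminating. This proves the first assertion, and it shows that $\Prod$ implies $\mathrm{Cl}_f$ for every polynomial $f$.

If the degree is at least two, then $f(\al)\geq\al\otimes\al\geq\al\otimes\al'$ for $\al'\leq\al$. So $\mathrm{Cl}_f$ implies $\Prod$.

If $p$ occurs in an exponent, then $f(\al)\geq\om^\al$ for $\al>0$. So $\mathrm{Cl}_f$ implies by induction on $r$ that every $\om_r$ is terminating, and this gives $\G$. The converse is clear. \hfill$\Box$

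\section{Illusionary giants related to the extended Ackermann function}

We first treat an arbitrary base change and then specialize. Let $\Lambda$ be a primitive recursive notation system for the ordinals below some $\varepsilon$-number. We assume that $\Lambda$ comes with primitive recursive operations $+$, $\cdot$, $\oplus$ and $\xi\mapsto\om^\xi$, and that $\PA$ proves the linearity of the order and the usual rules for Cantor normal forms. Greek letters now range over $\Lambda$, and bases are at least $3$.

Let $T_\Lambda$ be $\PA$ together with transfinite induction up to each $\rho\in\Lambda$ for all arithmetical formulas. We take these axioms in the form: if some $\xi<\rho$ satisfies $\varphi(\vec v,\xi)$, then there is a least such $\xi$.

\begin{defi}\label{adequate}
A computable operation $m\mapsto m[k\leftarrow k+1]$ is a base change \emph{adequate for $\Lambda$} if there are uniformly computable maps $o_k:\mathbb N\to\Lambda$, whose values are cofinal in $\Lambda$, and a primitive recursive $N:\Lambda\to\mathbb N$, such that $T_\Lambda$ proves the totality of these operations and the following assertions.
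\begin{enumerate}
\item The map $o_k$ is strictly increasing, and $o_k(m)=m$ for $m<k$.
\item $o_{k+1}(m[k\leftarrow k+1])=o_k(m)$.
\item If $\be<o_k(m)$ and $N(\be)\leq k$ then $\be\leq o_{k+1}(m[k\leftarrow k+1]-1)$.
\end{enumerate}
\end{defi}

Fix such a base change. By the first two conditions it is strictly increasing in $m$.

\begin{defi}
The \emph{positional Goodstein sequences} for this base change are defined as in Definition \ref{seq}, with the step
$$\sum_i l^{e_i}\cdot c_i\quad\longmapsto\quad\sum_i(l+1)^{e_i[l\leftarrow l+1]}\cdot c_i-1,$$
where the left side is the ordinary base $l$ expansion of $s_l>0$. Let $\G^*$, $\LD^*$ and $\Min^*$ be the sentences $\G$, $\LD$ and $\Min$ for these sequences.
\end{defi}

For the hereditary base change these are the classical sequences. In general let $C_k$ now denote the range of $o_k$, and let $Q_k$ be the predecessor operation of $C_k$. Then $C_k\subseteq C_{k+1}$, and the third condition reads
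\begin{equation}\label{speed}
\mbox{if }\be<\ga\in C_{x-1}\mbox{ and }N(\be)<x\mbox{ then }\be\leq Q_x\ga.
\end{equation}
Assign to $\sum_i k^{e_i}\cdot c_i$ the ordinal $\sum_i\om^{o_k(e_i)}\cdot c_i$, with exponents in decreasing order. This is an order isomorphism from $\mathbb N$ onto a set $D_k\subseteq D_{k+1}$. Let $P_k$ now be the predecessor operation of $D_k$, and define largeness from it as before. A sequence with ordinal $\al$ at base $k$ again has ordinal $P_{(k,l]}\al$ at base $l$. So $\G^*$ is true, and for each fixed $\ga$ the theory $T_\Lambda$ proves that all sequences starting from $\om^\ga$ terminate.

\begin{lem}\label{transfer}
Lemma \ref{basic}(1)--(3), Lemmas \ref{blocks} and \ref{gap}, Lemma \ref{least}(1),(2) and Lemma \ref{descent} hold for positional sequences, provably in $T_\Lambda$. Here the ordinals of sequences lie in $D_x$, their exponents lie in $C_x$, and $Q_x$ replaces $P_x$ on exponents. In particular $\ga_{j+1}=Q_{y_j}\ga_j$ in a descent.
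\end{lem}
Proof. The proofs use only the ordinary base $x$ expansion and the fact that the admissible exponents form a set of order type $\om$ which contains $0$ and grows with $x$. They never look inside an exponent, so they apply unchanged. \hfill$\Box$

\medskip
It remains to replace Lemma \ref{cut}, since the cut must now satisfy transfinite induction. For this we use a notion of largeness which does not depend on the base change.

\begin{defi}
Let $h$ be primitive recursive. A set $\{x_0<\ldots<x_n\}$ is \emph{$(\al,h)$-long} if there is no sequence $\al>\al_0>\ldots>\al_n$ in which each $\al_i$ has code at most $h(x_i)$.
\end{defi}

\begin{lem}\label{thin}
For all $\be,\rho$ and primitive recursive $g$ there are $\al$ and a primitive recursive $h$ such that $\PA$ proves the following. Let $X$ be $(\al,h)$-long. For $q<\max X$ and $x\in X$ let ordinals $d(q,x)\leq\rho$ be given which decrease weakly in $x$, and assume that $d(q,x)$ equals $\rho$ or has code at most $x$. Then there is a $(\be,g)$-long $Y\subseteq X$ such that
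\begin{equation}\label{stable}
d(q,y')=d(q,\max Y)\quad\mbox{whenever }y,y'\in Y\mbox{ and }q<y<y'.
\end{equation}
\end{lem}
Proof. Put $\kappa:=\om^{\rho+1}$ and $\al:=\kappa^\be$. The function $h$ is specified below. Let $X=\{x_0<\ldots<x_n\}$. We construct sets $Y_i$ with maximum $x_i$ which satisfy (\ref{stable}). Put $Y_0:=\{x_0\}$. Given $Y_i=\{y_0<\ldots<y_t\}$, let $u\leq t$ be least such that $d(q,x_{i+1})<d(q,x_i)$ for some $q<y_u$. If there is no such $u$, let $u:=t$. Put
$$Y_{i+1}:=\{y_0,\ldots,y_u,x_{i+1}\}.$$
Condition (\ref{stable}) is preserved, since $d(q,x_{i+1})=d(q,x_i)$ whenever $q<y_v$ and $v<u$.

Suppose that no $Y_i$ is $(\be,g)$-long. For $Y_i=\{y_0<\ldots<y_t\}$ define $\be>\be_0>\ldots>\be_t$ by choosing each $\be_v$ as large as possible with code at most $g(y_v)$. This succeeds, because the greedy choice dominates any sequence witnessing that $Y_i$ is not long. Note that $\be_v$ depends only on $y_0,\ldots,y_v$. Let $\de_v$ be the natural sum of the $d(q,x_i)$ with $q<y_v$. Then $\de_v+1<\kappa$, and so
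$$\al_i:=\kappa^{\be_0}\cdot\de_0+\cdots+\kappa^{\be_{t-1}}\cdot\de_{t-1}+\kappa^{\be_t}\cdot(\de_t+1)<\al.$$
We claim that $\al_{i+1}<\al_i$.

Case 1. No $d(q,\cdot)$ with $q<y_t$ drops at $x_{i+1}$. Then $\de_0,\ldots,\de_t$ are unchanged, and one copy of $\kappa^{\be_t}$ is replaced by a smaller ordinal.

Case 2. Otherwise. Then the terms with $v<u$ are unchanged, $\de_u$ drops strictly, and the new last term is smaller than $\kappa^{\be_u}$.

The ordinal $\al_i$ is computed primitive recursively from data whose size is bounded primitive recursively in $x_i$. So its code is at most $h(x_i)$ for a primitive recursive $h$ which depends only on $\be$, $\rho$ and $g$. With this $h$ the sequence $\al_0>\ldots>\al_n$ contradicts the assumption on $X$. \hfill$\Box$

\medskip
Call a set \emph{sparse} if $x^2<x'$ for all elements $x<x'$.

\begin{lem}\label{cutgeneral}
For every finite $T\subseteq T_\Lambda$ there are $\al$ and $h$ with the following property. If $M\models\PA$ and $X\in M$ is sparse and $(\al,h)$-long with nonstandard minimum, then $X$ is cofinal in a cut $I\models T$.
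\end{lem}
Proof. We may assume that the axioms of $\PA$ in $T$ prove $\mathrm{I}\Sigma_1$, so that the order of $\Lambda$ will be absolute between $I$ and $M$. As in Lemma \ref{cut} we pass finitely often from a set $Y$ to a subset $Y'$, now by means of Lemma \ref{thin}. There are two kinds of steps.

We first decide all subformulas of the formulas in the ordinary and transfinite induction axioms of $T$. If $Y$ decides $\varphi(\vec v,z)$, define $w$ as in Lemma \ref{cut}. Take $\rho:=1$, and put $d(q,x):=0$ if $w(q)$ is defined and at most $x$, and $d(q,x):=1$ otherwise. By (\ref{stable}), if $w(q)\leq\max Y'$ and $q<y<y'$ with $y,y'\in Y'$, then $w(q)\leq y'$. So $Y'$ decides $\exists z\,\varphi$ as before.

Next consider an axiom of transfinite induction up to $\rho$ for a formula $\varphi(\vec v,\xi)$ which $Y$ decides. Let $d(\langle\vec a\rangle,x)$ be the least $\xi<\rho$ with code at most $x$ and $(\vec a,\xi)\in A_\varphi$. If there is none, let it be $\rho$. Suppose that the resulting $Y'$ is cofinal in $I$, that $\vec a\in I$, and that $I$ contains a $\xi<\rho$ with $I\models\varphi(\vec a,\xi)$. Choose $y,y'\in Y'\cap I$ with $\langle\vec a\rangle<y<y'$. Then $d(\langle\vec a\rangle,y')$ lies in $I$ and equals $d(\langle\vec a\rangle,\max Y')$. So it is the least such $\xi$ in $I$.

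Let $g(x)$ be the largest code of one of the ordinals $0,\ldots,x$. Working backwards through the steps, we choose $\al$ and $h$ so that the last set is $(\om,g)$-long. Its size then exceeds its minimum, so it is nonstandard. Since this set is sparse, its first $\om$ elements determine a cut $I$. Ordinary induction holds in $I$ as in Lemma \ref{cut}, and we have just checked transfinite induction. \hfill$\Box$

\begin{lem}\label{trace}
For all $\al$ and primitive recursive $h$ there is a $\ga\in\bigcup_kC_k$ with the following property. Let $M\models T_\Lambda$, let $a\in M$ be nonstandard, and let $(a,b]$ be exactly $\om^\ga$-large. Then the trace of every descent through $(a,b]$ has a sparse $(\al,h)$-long initial segment.
\end{lem}
Proof. Choose $\ga\in\bigcup_kC_k$ above $\om+\al$. Choose a primitive recursive $H$ with $H(x)\geq x^2$ and $H(x)\geq N(\om+\xi)$ for all $\xi$ with code at most $h(x)$. Put $F_0(x):=x+1$ and $F_{n+1}(x):=F_n^x(x)$. For some standard $n$, $\PA$ proves that $F_n$ exceeds $H$ beyond a fixed standard number. By Lemma \ref{blocks}(2) and induction on $n$, every exactly $\om^n$-large set $Z$ with nonstandard minimum satisfies $\max Z+1\geq F_n(\min Z)$.

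Given a descent, let $t$ be least with $\ga_{t+1}<\om$. For $j<t$ the first block of $X_j$ is $\om^{\ga_{j+1}}$-large, hence $\om^n$-large. So $y_{j+1}>H(y_j)$, and $\{y_0,\ldots,y_t\}$ is sparse.

Suppose that $\al>\al_0>\ldots>\al_t$, where $\al_j$ has code at most $h(y_j)$. Put $\al_{-1}:=\al$. For $j\leq t$ we have $\ga_j\in C_{y_j-1}$ and $N(\om+\al_{j-1})<y_j$. For $j=0$ the latter holds because $y_0$ is nonstandard. Induction on $j$, using (\ref{speed}), now gives $\ga_{j+1}\geq\om+\al_{j-1}$ for all $j\leq t$. This contradicts $\ga_{t+1}<\om$. \hfill$\Box$

\begin{theo}\label{general}
Let the base change be adequate for $\Lambda$, and let $\varphi$ be $\LD^*$ or $\Min^*$.
\begin{enumerate}
\item Both $T_\Lambda+\varphi$ and $T_\Lambda+\neg\varphi$ have the same $\Pi_2$ theorems as $T_\Lambda$.
\item The sentence $\varphi$ is true, independent of $T_\Lambda$, and an Orey sentence for $T_\Lambda$.
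\item $T_\Lambda\vdash\G^*\leftrightarrow(\LD^*\wedge\Min^*)$.
\end{enumerate}
\end{theo}
Proof. Let $T\subseteq T_\Lambda$ be finite, let $M\models T_\Lambda$, and let $a\in M$ be nonstandard. Enlarge $T$ so that it proves $\mathrm{I}\Sigma_1$, the conditions of Definition \ref{adequate} including totality, and Lemma \ref{transfer}. Cuts satisfying $T$ then compute positional sequences and iterated base changes as $M$ does. Take $\al$ and $h$ from Lemma \ref{cutgeneral} and $\ga$ from Lemma \ref{trace}. Choose $b\in M$ such that $(a,b]$ is exactly $\om^\ga$-large. By these two lemmas the trace of every descent through $(a,b]$ is cofinal in a cut $I\models T$.

First take a descent which avoids the termination times $w(q)$, as in Lemma \ref{two}(1). For $y_j\in I$ the initial value of the sequence $t^j$ defined there is below the value of $\om^\ga$ at base $y_j$. So $t^j$ has its code in $I$, and it is nonterminating in $I$. A least nonterminating sequence with code $q\in I$ would satisfy $w(q)\in X_{j+1}$ for all sufficiently large $y_j\in I$, which the descent excludes. So $I\models\LD^*+\neg\Min^*$.

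Second take the final descent. The sequence which starts from $\om^\ga$ at base $a$ has leading digit $1$ at each base $y_j-1$, and leading digit $y_j-1$ at base $y_j$. So $I\models\neg\LD^*$, and hence $I\models\Min^*$.

The assertions now follow as in the proof of Theorem \ref{main}. \hfill$\Box$

\medskip
We apply this to the first base change of \cite[Section 3]{Giant}. For indices below $\eo$, with the standard fundamental sequences and the convention $A_\al(k,-1):=0$, the extended Ackermann function is given by
\begin{eqnarray*}
A_0(k,b)&:=&b+1,\\
A_{\al+1}(k,b)&:=&A_\al(k,\cdot)^k(A_{\al+1}(k,b-1)),\\
A_\la(k,b)&:=&A_{\la_k}(k,\cdot)^k(c).
\end{eqnarray*}
In the last line $\la$ is a limit, $c=A_\la(k,b-1)$, $\la_0=\la[c]$ and $\la_{i+1}=\la[A_{\la_i}(k,c)]$. Write $m>0$ as $A_\al(k,b)+l$, with first $\al$ and then $b$ as large as possible. The base change fixes $0$ and sends $m$ to
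$$m[k\leftarrow k+1]:=A_{\al[k\leftarrow k+1]}(k+1,b[k\leftarrow k+1])+l,$$
where $\al[k\leftarrow k+1]$ arises by applying the base change to all coefficients of $\al$, hereditarily.

From now on $\Lambda$ is the notation system for the Howard--Bachmann ordinal used in \cite{Giant}. It consists of the countable terms in normal form built from $0$ by sums, base $\Om$ normal forms and Buchholz's function $\psi$ \cite{Buchholz}. We use two known results.
\begin{itemize}
\item[(A)] There are computable, strictly increasing maps $\psi_k:\mathbb N\to\Lambda$ with cofinal values such that $\psi_km=m$ for $m<k$, $\psi_{k+1}(m[k\leftarrow k+1])=\psi_km$, and
$$\psi_{k+1}(m[k\leftarrow k+1]-1)\geq(\psi_km)[k-2]\quad\mbox{for }m>0.$$
See \cite[Lemmas 14 and 15 and the proof of Theorem 4]{Giant}. The proofs of monotonicity and of these formulas use only induction on numbers, on terms and up to $\eo$, so they are available in $T_\Lambda$.
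\item[(B)] $\ID$ and $T_\Lambda$ prove the same arithmetical sentences \cite{BFPS,Realm}.
\end{itemize}
The fundamental sequences in (A) act in the usual way on sums and on base $\Om$ normal forms, and they preserve normal forms. Further, $(\psi(\nu+1))[n]=\psi\nu\cdot n$, and $(\psi\nu)[n]=\psi(\nu[n])$ if $\nu$ has cofinality $\om$. If $\nu$ has cofinality $\Om$ then $(\psi\nu)[0]=\psi(\nu[0])$ and $(\psi\nu)[n+1]=\psi(\nu[(\psi\nu)[n]])$. We need the following standard property, in which $|\mu|$ is the number of symbols of $\mu$.

\begin{lem}\label{norm}
If $\la$ is a term of cofinality $\om$ and $\la[n]\leq\mu<\la$, then $|\mu|\geq n$.
\end{lem}
Proof. We use induction on $|\la|$ with a side induction on $n$, and we may assume $n>0$. If $\la$ is not a $\psi$ term, then its fundamental sequence is inherited from its last summand, coefficient or exponent $\la'$. The corresponding part of $\mu$ lies in $[\la'[n],\la')$, and the induction hypothesis applies. So let $\la=\psi\nu$, and let $\psi\mu'$ be the first summand of $\mu$.

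Case 1. $\nu$ is a successor. Then $\mu$ has at least $n$ summands.

Case 2. $\nu$ has cofinality $\om$. Then $\nu[n]\leq\mu'<\nu$, so $|\mu'|\geq n$.

Case 3. $\nu$ has cofinality $\Om$. Then $\nu[\la[n-1]]\leq\mu'<\nu$. So the hereditary base $\Om$ normal form of $\mu'$ has a coefficient $\xi\geq\la[n-1]$, at the place where $\nu[\cdot]$ receives its argument. Since $\psi\mu'$ is in normal form, we have $\xi<\psi\mu'<\la$. The side induction gives $|\mu|>|\xi|\geq n-1$. \hfill$\Box$

\begin{theo}\label{id}
Consider the positional Goodstein sequences for the extended Ackermannian base change.
\begin{enumerate}
\item The sentences $\LD^*$ and $\Min^*$ are true and independent of $\ID$.
\item Each of them, and the negation of each, is $\Pi_2$-conservative over $\ID$.
\item Their conjunction is equivalent over $\ID$ to the $\Pi_2$ sentence $\G^*$, which $\ID$ does not prove.
\end{enumerate}
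\end{theo}
Proof. Put $o_k:=\psi_k$ and $N(\be):=|\be|+3$. If $\be<\psi_km$ and $N(\be)\leq k$, then $\be\leq(\psi_km)[k-2]$. This is clear if $\psi_km$ is a successor, and it follows from Lemma \ref{norm} otherwise. By (A) the base change is therefore adequate for $\Lambda$. Now apply Theorem \ref{general}, and transfer the result to $\ID$ by (B) and the deduction theorem. \hfill$\Box$

\medskip
Thus for $\ID$, as for $\PA$, a giant Goodstein principle is the conjunction of two statements, neither of which yields a new provably total computable function. Our method needs an ordinal analysis of the theory in question. It leaves open whether $\mathrm{ZFC}$ has a comparably simple arithmetical Orey sentence, and whether $\PA$ has one of complexity $\Pi_2$.

\end{document}
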